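# A short proof of the Hochschild spectral sequences for crossed products by inverse monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev, Khrypchenko and Simón constructed spectral sequences converging to the Hochschild homology and cohomology of the crossed product Λ = A ⋊ S of an algebra by an inverse monoid. We give a short, self-contained proof. The monoid S acts on the bimodule Λ ⊗_A Λ, and the resulting module is induced from the idempotents of S. This yields one resolution of Λ, from which both spectral sequences follow. The proof works for every inverse monoid and every algebra over any commutative ring. In particular, the field, flatness and E-unitarity hypotheses of the original theorems are unnecessary.

## 1. The theorem

Let $K$ be a commutative ring. Algebras are associative and unital, and $K$ acts centrally on bimodules. For an algebra $R$, put $R^e=R\otimes_KR^{\mathrm{op}}$. An $R$-bimodule is a left $R^e$-module by $(a\otimes b)m=amb$, and a right $R^e$-module by $m(a\otimes b)=bma$. As in [DKS], Hochschild homology and cohomology are
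$$H_n(R,M)=\operatorname{Tor}^{R^e}_n(R,M),\qquad H^n(R,M)=\operatorname{Ext}_{R^e}^n(R,M).$$

Let $S$ be an inverse monoid, with inversion $s\mapsto s^*$. Let $E$ be its commutative submonoid of idempotents, and put $B=KE\subseteq KS$. The natural order is defined by $s\le t$ if $s=ss^*t$, or equivalently if $s=ts^*s$. It is compatible with multiplication.

The algebra $B$ is a left $KS$-module by $s\cdot e=ses^*$, and a right $KS$-module by $e\cdot s=s^*es$. For a left $KS$-module $V$, define
$$H_n(S,V)=\operatorname{Tor}_n^{KS}(B,V),\qquad H^n(S,V)=\operatorname{Ext}^n_{KS}(B,V).$$

A *unital action* of $S$ on an algebra $A$ is a family of algebra isomorphisms $\theta_s\colon 1_{s^*}A\to 1_sA$, where each $1_s$ is a central idempotent of $A$, such that $\theta_1=\mathrm{id}_A$ and $\theta_s\theta_t=\theta_{st}$ as partial bijections. Write $s\cdot a=\theta_s(1_{s^*}a)$. The *crossed product* $\Lambda=A\rtimes_\theta S$ is the quotient of the algebra
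$$\bigoplus_{s\in S}1_sA\,\delta_s,\qquad (a\delta_s)(b\delta_t)=a(s\cdot b)\,\delta_{st},$$
by the ideal generated by the elements
$$a\delta_s-a\delta_t\qquad(s\le t,\ a\in 1_sA).\tag{1}$$
We write $u_s$ for the class of $1_s\delta_s$, and $a$ for the class of $a\delta_1$.

For a $\Lambda$-bimodule $M$, put
$$F(M)=M/[A,M],\qquad T(M)=M^A=\{m\in M: am=ma\text{ for all }a\in A\}.$$
Both are left $KS$-modules, with $s$ acting by $m\mapsto u_smu_{s^*}$ (see Section 4). Their derived functors $L_qF$ and $R^qT$ therefore also take values in left $KS$-modules.

**Theorem.** *Let $K$ be any commutative ring, and let $\theta$ be a unital action of any inverse monoid $S$ on any $K$-algebra $A$. Let $M$ be a bimodule over $\Lambda=A\rtimes_\theta S$.*

*(a) The algebra $\Lambda^e$ is flat as a left and as a right $A^e$-module, and*
$$(L_qF)M\cong H_q(A,M),\qquad (R^qT)M\cong H^q(A,M).$$

*(b) With the $KS$-module structures given by (a), there are spectral sequences, concentrated in $p,q\ge0$,*
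$$E^2_{p,q}=H_p\bigl(S,H_q(A,M)\bigr)\ \Longrightarrow\ H_{p+q}(\Lambda,M),$$
$$E_2^{p,q}=H^p\bigl(S,H^q(A,M)\bigr)\ \Longrightarrow\ H^{p+q}(\Lambda,M).$$

In the terminology of [DKS], the second is a "third quadrant" spectral sequence.

### Previous results

Spectral sequences of this type are due to Lorenz [L] for strongly graded algebras and to Ştefan [Ş] for Hopf–Galois extensions. Versions for partial actions were proved by Alvares, Alves and Redondo [AAR] and by Dokuchaev and Jerez [DJ]. Jerez [J] treated epsilon-strongly graded algebras.

For inverse monoids, the best previous results, and the only proofs I know, are those of Dokuchaev, Khrypchenko and Simón [DKS, §§4–5]. They obtain the two spectral sequences in three settings:

1. $K$ is a field, with $(L_qF)M$ and $(R^qT)M$ as coefficients on the second page.
2. $K$ is a field and $\Lambda^e$ is assumed flat over $A^e$ on the appropriate side, in the form (b).
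3. $S$ is $E$-unitary and $A$ is flat over $K$, in the form (b).

They apply these results to separable algebras and to Steinberg algebras over a field. The Theorem contains all three settings, and Section 5 recovers the applications over any commutative ring.

### What is new

The proof in [DKS] constructs a $\Lambda$-bimodule structure on $V\otimes_B\Lambda$ for every $KS$-module $V$. It then verifies by hand two isomorphisms of bifunctors, one for homology and one for cohomology, and applies Grothendieck's theorem on composite functors.

Acyclicity is proved there by two different methods. Over a field it uses von Neumann regularity. The $E$-unitary case uses partial actions of the maximum group image, the structure theorem for $E$-unitary semigroups, a projectivity result from [DJ], and a separate direct limit argument for flatness.

We replace these steps by three short lemmas:

- $KS$ is flat over $B$, by the identity $(e-f)^3=e-f$ for commuting idempotents.
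- $\Lambda\cong A\otimes_BKS\cong KS\otimes_BA$.
- $\Lambda\otimes_A\Lambda\cong KS\otimes_B\Lambda$ as a $KS$-module.

The action of $S$ on $\Lambda\otimes_A\Lambda$ visibly commutes with the bimodule structure. The two bifunctor isomorphisms therefore become ordinary associativity of tensor products and the ordinary tensor–Hom adjunction. There is no division into cases, and cohomology needs no separate computation.

**Sources of ideas.** The third isomorphism is modelled on the canonical map of a Hopf–Galois extension, and the action on the Miyashita–Ulbrich action; compare [Ş]. Resolving a smash product or Hopf–Galois extension by means of a resolution of the trivial module appears in [N] and [LNZZ]. The double complexes are the classical associativity complexes of [CE, XVI.4]. Lemma 1 is an elementary form of the familiar fact that a commutative algebra generated by idempotents is a directed union of separable algebras.

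No result of these papers is assumed. Beyond elementary algebra, we use only the following textbook facts [W, §§2.7, 3.2, 5.6]:

- Tor and Ext can be computed by resolving either variable, and Tor can be computed with flat resolutions.
- The two spectral sequences of a first quadrant double complex converge to the (co)homology of its total complex.

## 2. Computing in the crossed product

This section unwinds the definitions. Its contents are standard (compare [DKS, §§1, 2.2]). We have
$$s\cdot(ab)=(s\cdot a)(s\cdot b),\qquad s\cdot1=1_s=1_{ss^*},\qquad e\cdot a=1_ea\ \ (e\in E),\qquad s\cdot(t\cdot a)=(st)\cdot a .$$
Only the last identity needs comment. The map $\theta_t$ carries the domain $1_{(st)^*}A$ of $\theta_s\theta_t$ isomorphically onto $1_{s^*}1_tA$, so it matches their identity elements. Hence $\theta_t(1_{(st)^*}a)=1_{s^*}(t\cdot a)$, and we apply $\theta_s$.

The class of $a\delta_s$ in $\Lambda$ is $au_s$. The multiplication rule and the relation $e\le1$ give
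$$u_su_t=u_{st},\qquad u_e=1_e\ \ (e\in E),\qquad u_sa=(s\cdot a)u_s,\qquad au_s=u_s(s^*\cdot a).\tag{2}$$
We let $B$ act on $A$ and on $\Lambda$ through the algebra map $e\mapsto 1_e$.

The $K$-span of the elements (1) is already an ideal. Indeed, multiplying (1) by $b\delta_r$ on the left gives $c\delta_{rs}-c\delta_{rt}$, where $c=b(r\cdot a)$. Multiplying on the right gives $c'\delta_{sr}-c'\delta_{tr}$, where $c'=a(s\cdot b)=a1_s(t\cdot b)=a(t\cdot b)$. Both have the form (1). This gives a rule for defining maps on $\Lambda$.

**Gluing rule.** *If $K$-linear maps $f_s\colon 1_sA\to V$ satisfy $f_s(a)=f_t(a)$ whenever $s\le t$ and $a\in1_sA$, then $au_s\mapsto f_s(a)$, for $a\in 1_sA$, defines a $K$-linear map $\Lambda\to V$.*

## 3. Three lemmas

**Lemma 1.** *Let $C$ be a commutative $K$-algebra generated by idempotents. Then $M\mapsto M/[C,M]$ is an exact functor on $C$-bimodules. Consequently, $KS$ is flat as a left and as a right $B$-module.*

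*Proof.* The functor is $C\otimes_{C^e}-$, so it is right exact. It remains to show that $N\cap[C,M]\subseteq[C,N]$ for each sub-bimodule $N\subseteq M$.

For an idempotent $e\in C$, put $d_e(m)=em-me$. These operators commute with each other and preserve $N$. Each is a difference of two commuting idempotent operators, so $d_e^3=d_e$.

Let $n\in N\cap[C,M]$. Since idempotents span $C$, we can write $n=\sum_{i=1}^k d_{e_i}(m_i)$. Then
$$\prod_{i=1}^k\bigl(1-d_{e_i}^2\bigr)\,n=0,$$
because the $i$-th factor kills the $i$-th summand. Expanding the product shows that $n\in[C,N]$.

Now let $V$ be a $B$-module. Make $KS\otimes_KV$ a $B$-bimodule by $b(x\otimes v)b'=xb'\otimes bv$. Then
$$KS\otimes_BV=(KS\otimes_KV)\big/[B,\,KS\otimes_KV].$$
This is exact in $V$, by the first part and because $KS$ is free over $K$. The other side is symmetric. ∎

**Lemma 2.** *The maps*
$$A\otimes_BKS\to\Lambda,\quad a\otimes s\mapsto au_s,\qquad\qquad KS\otimes_BA\to\Lambda,\quad s\otimes a\mapsto u_sa,$$
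*are isomorphisms of left and of right $A$-modules, respectively. Hence $\Lambda$ is flat over $A$ on both sides.*

*Proof.* The maps are well defined by (2). Define maps in the opposite direction, for $a\in1_sA$, by
$$au_s\mapsto a\otimes s\qquad\text{and}\qquad au_s\mapsto s\otimes (s^*\cdot a).$$
The gluing rule applies. If $s\le t$ and $a\in1_sA$, then $s^*\cdot a=t^*\cdot(ss^*\cdot a)=t^*\cdot a$, and
$$a\otimes s=a\otimes ss^*t=a\otimes t,\qquad s\otimes(s^*\cdot a)=ts^*s\otimes(s^*\cdot a)=t\otimes(t^*\cdot a).$$
These maps are inverse to the given ones, by (2) and the identities $a\otimes s=a1_s\otimes s$ and $s\otimes a=s\otimes(s^*s\cdot a)$, which hold for all $a\in A$. Flatness follows from Lemma 1 by base change along $B\to A$. ∎

Now consider the $\Lambda$-bimodule
$$W=\Lambda\otimes_A\Lambda .$$
By (2), for $a\in A$ we have $au_{s^*}\otimes u_s=u_{s^*}(s\cdot a)\otimes u_s=u_{s^*}\otimes u_sa$. Therefore
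$$s\,(x\otimes y)=xu_{s^*}\otimes u_sy\tag{3}$$
is well defined. Since $u_su_t=u_{st}$ and $(st)^*=t^*s^*$, formula (3) makes $W$ a left $KS$-module. This action commutes with the outer actions of $\Lambda$.

**Lemma 3.** *The map*
$$\varphi\colon KS\otimes_B\Lambda\to W,\qquad s\otimes y\mapsto s(1\otimes y)=u_{s^*}\otimes u_sy,$$
*is an isomorphism of left $KS$-modules. Its inverse is given by $\psi(au_s\otimes y)=s^*\otimes au_sy$ for $a\in 1_sA$.*

*Proof.* For $e\in E$ we have $e(1\otimes y)=1_e\otimes1_ey=1\otimes1_ey$. So $\varphi$ is well defined and $KS$-linear.

For fixed $y$, the formula for $\psi$ satisfies the gluing rule. Indeed, if $s\le t$ and $a\in1_sA$, then $au_s=au_t$ and
$$s^*\otimes au_sy=t^*ss^*\otimes au_sy=t^*\otimes au_ty.$$
The formula is $A$-balanced, because $au_sb=a(s\cdot b)u_s$ has the same index $s$ as $au_s$. So $\psi$ is well defined. Finally,
$$\psi\varphi(s\otimes y)=s\otimes u_{s^*s}\,y=s\otimes y,\qquad \varphi\psi(u_s\otimes y)=u_s\otimes u_{s^*s}\,y=u_s\otimes y,$$
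and the elements $u_s\otimes y$ span $W$ by (2). ∎

## 4. Proof of the Theorem

### Part (a)

Extension of scalars along $A^e\to\Lambda^e$, for left or for right modules, is the functor
$$N\mapsto\Lambda\otimes_AN\otimes_A\Lambda$$
on $A$-bimodules. It is exact by Lemma 2, so $\Lambda^e$ is flat over $A^e$ on both sides. It takes a free bimodule resolution of $A$ to a free bimodule resolution of $W$. Hence
$$H_q(A,M)\cong\operatorname{Tor}_q^{\Lambda^e}(W,M),\qquad H^q(A,M)\cong\operatorname{Ext}^q_{\Lambda^e}(W,M).\tag{4}$$
In degree zero these isomorphisms are
$$W\otimes_{\Lambda^e}M\cong F(M),\quad (x\otimes y)\otimes m\mapsto[ymx],$$
$$\operatorname{Hom}_{\Lambda^e}(W,M)\cong T(M),\quad f\mapsto f(1\otimes1).$$
So the right-hand sides of (4) are $(L_qF)M$ and $(R^qT)M$. This proves (a).

Under these isomorphisms, (3) induces the left action $s[m]=[u_smu_{s^*}]$ on $F(M)$, and the right action $ms=u_{s^*}mu_s$ on $T(M)$. The anti-automorphism $s\mapsto s^*$ of $KS$ turns right modules into left modules. It turns the right modules $T(M)$ and $B$ into the left modules of Section 1. We may therefore compute $H^p(S,-)$ using right modules.

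These are also the actions used in [DKS]. The formulas there are $s(a\otimes m)=(s\cdot a)\otimes u_smu_{s^*}$ on $A\otimes_{A^e}M$, and $(sf)(a)=u_sf(s^*\cdot a)u_{s^*}$ on $\operatorname{Hom}_{A^e}(A,M)$. Putting $a=1$ gives ours.

### Part (b)

**The resolution.** Choose a free resolution $P_\bullet\to B$ of right $KS$-modules. We claim that the complex of $\Lambda$-bimodules
$$X_\bullet=P_\bullet\otimes_{KS}W$$
is a resolution of $\Lambda$.

By Lemma 3, $X_\bullet\cong P_\bullet\otimes_B\Lambda$ as complexes of $K$-modules. The action of $KS$ on $B$ restricts to the regular action of $B$, and each $P_p$ is flat over $B$ by Lemma 1. Thus
$$H_p(X_\bullet)\cong\operatorname{Tor}^B_p(B,\Lambda)=0\qquad(p>0).$$
In degree zero, $\psi$ gives
$$H_0(X_\bullet)=B\otimes_{KS}W\cong B\otimes_B\Lambda=\Lambda .$$
Since $1\cdot s^*=ss^*$ in $B$, this isomorphism sends $1\otimes(au_s\otimes y)$ to $1_sau_sy=au_sy$. It is therefore the multiplication map $1\otimes(x\otimes y)\mapsto xy$. The elements $1\otimes(x\otimes y)$ span $B\otimes_{KS}W$, so it is a bimodule isomorphism. This proves the claim.

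**Homology.** Take a projective resolution $Q_\bullet\to M$ over $\Lambda^e$, and form the double complex
$$X_p\otimes_{\Lambda^e}Q_q\;\cong\;P_p\otimes_{KS}F(Q_q).$$
Since $Q_q$ is projective, taking homology in $p$ leaves only $\Lambda\otimes_{\Lambda^e}Q_\bullet$, in the column $p=0$. So the total homology is $H_*(\Lambda,M)$.

Since $P_p$ is free, taking homology in $q$ first gives $P_p\otimes_{KS}(L_qF)M$. The next page is
$$E^2_{p,q}=H_p\bigl(S,(L_qF)M\bigr)=H_p\bigl(S,H_q(A,M)\bigr).$$

**Cohomology.** Take an injective resolution $M\to I^\bullet$ over $\Lambda^e$, and form the double complex
$$\operatorname{Hom}_{\Lambda^e}(X_p,I^q)\;\cong\;\operatorname{Hom}_{KS}\bigl(P_p,T(I^q)\bigr).$$
Since $I^q$ is injective, taking cohomology in $p$ leaves only $\operatorname{Hom}_{\Lambda^e}(\Lambda,I^\bullet)$, in the column $p=0$. So the total cohomology is $H^*(\Lambda,M)$.

Since $P_p$ is free, taking cohomology in $q$ first gives $\operatorname{Hom}_{KS}(P_p,(R^qT)M)$. The next page is
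$$E_2^{p,q}=H^p\bigl(S,(R^qT)M\bigr)=H^p\bigl(S,H^q(A,M)\bigr).$$
This completes the proof of the Theorem. ∎

## 5. Applications

The ring $K$ remains an arbitrary commutative ring.

**Corollary 4.** *If $A$ is separable over $K$, then*
$$H_n(\Lambda,M)\cong H_n\bigl(S,M/[A,M]\bigr),\qquad H^n(\Lambda,M)\cong H^n(S,M^A).$$
*The first isomorphism also holds if $A$ is commutative and generated by idempotents.*

*Proof.* A separable algebra $A$ is projective over $A^e$, so $H_q(A,M)$ and $H^q(A,M)$ vanish for $q>0$. If $A$ is commutative and generated by idempotents, then $H_q(A,M)=0$ for $q>0$ by Lemma 1. In each case the relevant spectral sequence is concentrated in the row $q=0$. ∎

Let $\mathscr G$ be an ample groupoid, not necessarily Hausdorff, whose unit space $\mathscr G^{(0)}$ is compact and Hausdorff. Let $\mathbf r$ be its range map and $S$ its inverse monoid of compact open bisections. The Steinberg algebra $A_K(\mathscr G)$ is the span of the characteristic functions $\chi_U\colon\mathscr G\to K$ for $U\in S$. Its product is convolution, so that $\chi_U\chi_V=\chi_{UV}$. It contains the algebra $A$ of locally constant functions $\mathscr G^{(0)}\to K$.

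**Corollary 5.** *For every $A_K(\mathscr G)$-bimodule $M$, with $U\in S$ acting by $m\mapsto\chi_Um\chi_{U^{-1}}$, there are isomorphisms*
$$H_n(A_K(\mathscr G),M)\cong H_n\bigl(S,M/[A,M]\bigr)$$
*and a spectral sequence*
$$E_2^{p,q}=H^p\bigl(S,H^q(A,M)\bigr)\ \Longrightarrow\ H^{p+q}(A_K(\mathscr G),M).$$

*Proof.* The algebra $A$ is commutative and spanned by idempotents. The monoid $S$ acts unitally on it by $U\cdot a=\chi_Ua\chi_{U^{-1}}$, with $1_U=\chi_{\mathbf r(U)}$. By the Theorem and Corollary 4, it suffices to show that the surjective algebra map
$$\Psi\colon A\rtimes S\to A_K(\mathscr G),\qquad au_U\mapsto a\chi_U,$$
is injective. This description of Steinberg algebras is known [BG], and [DKS] quotes it. We include a proof valid for every $K$.

Let $x=\sum_ia_iu_{U_i}\in\ker\Psi$ and let $z\in\mathscr G^{(0)}$. The sets $\mathbf r(U_i)$ are closed and the sets $\mathbf r(U_i\cap U_j)$ are open. So a sufficiently small compact open neighbourhood $V\subseteq\mathscr G^{(0)}$ of $z$ has these properties:

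- each $a_i$ is constant on $V$;
- $VU_i=\varnothing$ if $z\notin\mathbf r(U_i)$;
- $VU_i=VU_j$ if $z\in\mathbf r(U_i\cap U_j)$.

Then $\chi_Vx=\sum_ia_i(z)\,u_{VU_i}$, and $u_\varnothing=0$. Group the terms with $z\in\mathbf r(U_i)$ according to the unique arrow $\gamma\in U_i$ with range $z$. Within a group the elements $u_{VU_i}$ coincide, and their coefficients sum to $\Psi(x)(\gamma)=0$. Hence $\chi_Vx=0$.

Finitely many such sets $V_1,\dots,V_k$ cover $\mathscr G^{(0)}$. Therefore $x=\prod_j(1-\chi_{V_j})\,x=0$. ∎

**Remark.** The $E$-unitary argument of [DKS] rests on projectivity of $KS$ over $B$. This fails for general $S$, so "flat" cannot be replaced by "projective" in Lemma 1.

For an example, take $K\ne0$ and let $E_0$ be the semilattice $e_0<e_1<\cdots$. Put $S=\{1,g\}\sqcup E_0$, with $g^2=1$ and $ge_i=e_ig=e_i$. As a $B$-module, $KS=B\oplus K(1-g)$, and $K(1-g)\cong B/KE_0$. This quotient is not projective, because the ideal $KE_0$ is not finitely generated.
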